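\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dinf}{\Delta_{X,\infty}}
\newcommand{\Winf}{W^{1,\infty}_X}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diverx}{div_X}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Convergence rates for the $p$-Poisson equation]{Convergence rates for the $p$-Poisson equation as $p\to\infty$ in Carnot-Carath\'eodory spaces}
\author{Claude}
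\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $p$-harmonic functions associated to any family of H\"ormander vector fields, with Lipschitz boundary data in any bounded open set, converge uniformly to their $\infty$-harmonic limit at the rate $p^{-1/2}\log p$. For such data the best earlier rate was $p^{-1/4}$, and it was confined to Euclidean space. The estimate extends to the $p$-Poisson equation with a non-negative measure as source, with an additional term which cannot be omitted. In particular the whole family of solutions converges, and we characterize its limit uniquely. This strengthens the main theorems of Capogna, Giovannardi, Pinamonti and Verzellesi. We also answer their question on PI spaces with the weak Fubini property.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Aronsson \cite{Ar}, the standard way to produce an Absolutely Minimizing Lipschitz Extension (AMLE) has been to minimize the $p$-energy and let $p\to\infty$. Bhattacharya, DiBenedetto and Manfredi \cite{BDM} justified this procedure in $\R^n$, also in the presence of a non-negative source, and Jensen \cite{Jen} showed that the limiting $\infty$-Laplace equation has a unique viscosity solution. These arguments rely on compactness and give no information on the speed of convergence. The first rate is due to Bungert \cite{Bu}. In $\R^n$ he obtained a uniform error of order $p^{-1/4}$, which improves to $p^{-1/2}$ if the gradient of the limit is bounded away from zero.

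Capogna, Giovannardi, Pinamonti and Verzellesi \cite{CGPV} carried the results of \cite{BDM} over to Carnot-Carath\'eodory spaces. They showed that subsequences converge, and that each limit is a viscosity solution of the expected equations. In this paper we replace subsequential convergence by an error estimate, which is new also in $\R^n$.

Let $X=(X_1,\dots,X_m)$ be smooth vector fields satisfying H\"ormander's condition near the closure of a bounded open set $\Om\subset\R^n$. Nothing is assumed on $\partial\Om$. We write $d$ for the control distance, $B_r(x)$ for its balls, $\delta(x)=d(x,\partial\Om)$, and $Q$ for a local homogeneous dimension (see Section \ref{sec:prel}). Given $g\in\Winf(\Om)$, a finite Borel measure $\mu\ge0$ on $\Om$ and $p\ge2Q$, let $u_p$ be the weak solution to
\begin{equation}\label{eq:main}
\begin{cases}
-\diverx(|Xu_p|^{p-2}Xu_p)=\mu\quad\text{in }\Om,\\
u_p-g\in W^{1,p}_{X,0}(\Om).
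\end{cases}
\end{equation}
We set $\Dinf u=\sum_{i,j}X_iX_ju\,X_iu\,X_ju$. We begin with the homogeneous problem, for which the next statement improves \cite[Theorem 1.1]{CGPV}.

\begin{thm}\label{thm:hom}
Let $g\in\Winf(\Om)$ and $\mu=0$. There is exactly one viscosity solution $u_\infty$ to $-\Dinf u=0$ in $\Om$ with $u_\infty-g\in C_0(\overline\Om)$. It is an AMLE, it satisfies $\|Xu_\infty\|_\infty\le\|Xg\|_\infty$, and
\begin{equation}\label{eq:ratehom}
\|u_p-u_\infty\|_{L^\infty(\Om)}\le C\,\frac{\log p}{\sqrt p}\qquad\text{for all }p\ge2Q.
\end{equation}
The constant depends only on $X$, $\Om$ and $\|g\|_{\Winf(\Om)}$.
\end{thm}

Here the new point is \eqref{eq:ratehom}. Convergence of the whole family, without a rate, can be deduced from \cite{JS,DMV} and the uniqueness of AMLEs in length spaces \cite{PSSW}. In $\R^n$, estimate \eqref{eq:ratehom} doubles the exponent in Bungert's general bound, up to the logarithm. His proof uses explicit radial $p$-harmonic functions, which are not available for general vector fields, and we know of no earlier rate in a sub-Riemannian setting.

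\medskip

We turn to the non-homogeneous problem. Let $K$ be the support of $\mu$ in $\Om$. The limit will depend on $\mu$ only through $K$, whereas $u_p$ hardly feels the parts of $K$ which carry very little mass. We measure this discrepancy by
\begin{equation}\label{eq:sigma}
\omega(\rho):=\inf_{x\in K}\mu(B_\rho(x)),\qquad
\sigma_p:=\inf_{0<\rho\le1}\Big\{\rho+\frac1p\log^+\frac1{\omega(\rho)}\Big\},
\end{equation}
with $\omega=\infty$ and $\sigma_p=0$ if $\mu=0$. Covering $K$ by finitely many balls of radius $\rho/2$ centered in $K$, one sees that $\omega(\rho)>0$. Hence $\sigma_p\to0$ for every $\mu$. Moreover $\sigma_p=O(p^{-1}\log p)$ if $\omega(\rho)\ge c\rho^a$ for some $a,c>0$, and $\sigma_p=O(p^{-1/2})$ if $\omega(\rho)\ge ce^{-a/\rho}$.

When $K$ is the closure in $\Om$ of an open set $D\subseteq\Om$, the limiting equation is
\begin{equation}\label{eq:limit}
\min\{-\Dinf u,\ |Xu|-\chi_D\}=0\qquad\text{in }\Om.
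\end{equation}
This covers $\mu=f\,dx$ with $f\ge0$ continuous and integrable, and $D=\{f>0\}$. The central theorem of the paper reads as follows.

\begin{thm}\label{thm:main}
Let $g\in\Winf(\Om)$ and let $\mu\ge0$ be a finite Borel measure on $\Om$. There is $u_\infty\in\Winf(\Om)$, determined by $g$ and $K$, with the following properties.
\begin{enumerate}
\item As $p\to\infty$, $u_p\to u_\infty$ uniformly in $\Om$ and weakly in $W^{1,q}_X(\Om)$ for $1<q<\infty$, and
\begin{equation}\label{eq:rate}
-C\Big(\frac{\log p}{\sqrt p}+\sigma_p\Big)\le u_p-u_\infty\le C\,\frac{\log p}{\sqrt p}\qquad\text{in }\Om,\text{ for all }p\ge2Q.
\end{equation}
\item If $K=\overline D\cap\Om$ with $D\subseteq\Om$ open, then $u_\infty$ is the only viscosity solution to \eqref{eq:limit} with $u_\infty-g\in C_0(\overline\Om)$.
\item If $g=0$, then $u_\infty=\delta$ on $K$, and in $\Om\setminus K$ it is the only viscosity solution to $-\Dinf u=0$ with boundary values $\delta$. Moreover,
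\begin{equation}\label{eq:rateK}
\sup_K|u_p-\delta|\le C\Big(\frac{\log p}{p}+\sigma_p\Big)\qquad\text{for all }p\ge 2Q.
\end{equation}
\end{enumerate}
The constant depends only on $X$, $\Om$, $\|g\|_{\Winf(\Om)}$ and $\mu(\Om)$.
\end{thm}

For comparison, \cite[Theorem 1.2]{CGPV} treats $g=0$ and $\mu=f\,dx$ with $f\ge0$ bounded and continuous. It asserts that subsequences converge to viscosity solutions of
\begin{equation}\label{eq:system}
\Dinf u=0\quad\text{in }\Om\setminus\overline{\{f>0\}},\qquad |Xu|=1\quad\text{in }\{f>0\}.
\end{equation}
This system does not single out the limit. For instance, if $\Om=(-2,2)$ and $\{f>0\}=(-1,1)$, one can prescribe any common value at $\pm1$. In $\R^n$, the qualitative identification of the limit is due to Ishii and Loreti \cite{IL} for $g=0$. Equation \eqref{eq:limit} and general boundary data were studied by Juutinen, Parviainen and Rossi \cite{JPR}. The only earlier rate that we know for the Dirichlet problem with a source is the bound $O(1/p)$ of \cite{BBM}, for $f\equiv1$ and $g=0$ in $\R^n$.

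The uniqueness assertions come from a comparison principle, which we obtain as a consequence of the error estimate.

\begin{thm}\label{thm:comp}
Let $D\subseteq\Om$ be open. Let $v_1\in USC(\Om)$ be a viscosity subsolution and $v_2\in LSC(\Om)$ a viscosity supersolution to \eqref{eq:limit}. If $\limsup_{x\to z}(v_1-v_2)(x)\le0$ for every $z\in\partial\Om$, then $v_1\le v_2$ in $\Om$.
\end{thm}

For $D=\emptyset$ this is Jensen's theorem for H\"ormander vector fields. Known cases include the Heisenberg group \cite{Bi}, Carnot groups \cite{Wa} and Martinet spaces \cite{BiBo}. The recent preprint \cite{Me} states a comparison principle for a class of quasilinear equations built on general H\"ormander fields, with an $\infty$-Laplacian among the examples. We therefore claim no priority for the case $D=\emptyset$. Our proof is different and does not use these results.

Let us describe the proof of \eqref{eq:rate}. We compare $u_p$ with a concave perturbation $V$ of the limit, and we study the largest slope $\Lambda(t)$ of $V$ on the set $\{u_p-V>t\}$. Minimality of $u_p$, together with a Morrey inequality whose constant tends to $1$, shows that well inside this set $u_p$ has slope at most $(1+\eps)\Lambda(t)$ at a small fixed scale, where $\eps\approx p^{-1}\log p$. Hence $u_p-V$ can only decrease slowly along a path of steepest descent of $V$ whose slope is close to $\Lambda(t)$. But the slope of $V$ increases along such a path, and it cannot exceed $\Lambda(t)$. This forces $\Lambda$ to decay exponentially in $t$, on a scale of order $p^{-1/2}$. Small gradients then cost only a logarithm.

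This level set argument is the main new ingredient. The concave change of variable goes back to \cite{Jen}. Comparison with cones and the monotonicity of the slope along steepest paths are due to Crandall, Evans and Gariepy \cite{CEG}. Our Morrey inequality is a quantitative counterpart of the weak Fubini property proved in \cite{DMV}. To pass from viscosity solutions to cones, we avoid abnormal geodesics by penalizing an endpoint, a device familiar from Rifford and Tr\'elat \cite{RT}.

\begin{rem}
The term $p^{-1}\log p$ in \eqref{eq:rateK} is optimal, and $\sigma_p$ cannot be removed from \eqref{eq:rate} even for smooth sources (Section \ref{sec:ex}). We do not know whether the exponent $1/2$ in \eqref{eq:ratehom} is optimal; the example in \cite{Bu} has error of order $1/p$. In two special Euclidean cases, namely non-degenerate gradient \cite{Bu} and $f\equiv1$ \cite{BBM}, the known bounds are smaller than ours by a factor $\log p$.
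\end{rem}

\begin{rem}
The introduction of \cite{CGPV} asks whether the non-homogeneous result holds in PI spaces with the weak Fubini property. The obstacle there is the use of the non-divergence form of \eqref{eq:main}. We only use energy minimality, and Theorem \ref{thm:PI} gives an affirmative answer for complete geodesic spaces.
\end{rem}

Section \ref{sec:prel} collects background material and proves the Morrey inequality. Section \ref{sec:metric} introduces metric solutions and shows that they coincide with viscosity solutions. In Section \ref{sec:energy} we construct metric solutions as limits of $u_p$. Section \ref{sec:error} contains the level set argument, and Section \ref{sec:limit} the proofs of the three theorems. PI spaces are treated in the appendix.

\section{Preliminaries}\label{sec:prel}

We write $A\Subset U$ if $\overline A$ is a compact subset of $U$, and $|A|$ for Lebesgue measure. The space $C_0(\overline\Om)$ consists of the continuous functions on $\overline\Om$ which are zero on $\partial\Om$. Semicontinuous functions are real valued. Norms without a specified domain are taken over $\Om$.

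\subsection{Carnot-Carath\'eodory spaces}

It is convenient to have globally defined vector fields. Take smooth cut-off functions $\eta_1,\eta_2$, compactly supported in the region where H\"ormander's condition is assumed, with $\eta_1=1$ near $\overline\Om$ and $\eta_2=1$ near the support of $\eta_1$. Replace $X$ by the family formed by the fields $\eta_2X_j$ and $(1-\eta_1)\partial_i$. Near $\overline\Om$ this only adds zero fields, so it does not affect the equations, the function $\delta$, or small balls centered in $\overline\Om$. Thus we assume throughout that $X$ satisfies H\"ormander's condition on $\R^n$, with coefficients which are bounded together with all their derivatives.

For a bounded measurable control $a$ with values in $\R^m$, let $\Phi_{t,t'}$ be the flow of
\[
\dot\gamma(t)=\sum_{i=1}^ma_i(t)X_i(\gamma(t))
\]
from time $t$ to time $t'$. The trajectories are \emph{sub-unit} if $|a|\le1$, and $d(x,y)$ is the least time in which a sub-unit curve joins $x$ to $y$. If $|a|\le 1$ and $|t-t'|\le1$, Gronwall's lemma shows that the diffeomorphisms $\Phi_{t,t'}$ are uniformly bi-Lipschitz for the Euclidean distance. We have $|x-y|\le Cd(x,y)$. By \cite{NSW}, on each bounded set there are $C$ and $s\ge1$ such that
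\begin{equation}\label{eq:nsw}
d(x,y)\le C|x-y|^{1/s}.
\end{equation}
So $(\R^n,d)$ is a geodesic space with the Euclidean topology, and its closed balls $\cB_r(x)$ are compact. For $x\in\Om$, one has $\cB_r(x)\subset\Om$ exactly when $r<\delta(x)$.

The space $W^{1,p}_X(\Om)$ consists of the $u\in L^p(\Om)$ with $Xu=(X_1u,\dots,X_mu)\in L^p(\Om,\R^m)$, and $W^{1,p}_{X,0}(\Om)$ is the closure of $C_c^\infty(\Om)$ in it. A function belongs to $C^k_X$ if it is continuous along with its horizontal derivatives up to order $k$. The \emph{local Lipschitz constant} of $v$ with respect to $d$ is
\[
Lv(x):=\inf_{r>0}\Lip(v,B_r(x)).
\]
It is upper semicontinuous in $x$. If $Lv\le b$ along a curve of length $\ell$, then $v$ varies by at most $b\ell$ on that curve. If $\Psi\in C^1(\R)$ and $\Psi'>0$, then $L(\Psi\circ v)=\Psi'(v)Lv$.

We use the following standard facts (see \cite{FSSC,GN} and \cite[Section 2]{CGPV}). Functions in $W^{1,p}_X$, $p<\infty$, or in $C^1_X$ can be locally approximated by smooth functions in the corresponding norm. Consequently the usual truncation rules hold, compactly supported Sobolev functions belong to $W^{1,p}_{X,0}$, and $C^1_X$ functions obey the chain rule along sub-unit curves. A locally $d$-Lipschitz function $v$ belongs to $W^{1,\infty}_{X,loc}$, and $|Xv|\le Lv$ a.e.

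\subsection{Embedding theorems}

Lebesgue measure is locally doubling for $d$ \cite{NSW} and supports a local Poincar\'e inequality \cite{Jer}. By \cite[Theorem 5.1]{HK}, there are $Q,\lambda\ge1$, $0<r_0\le1/(2\lambda)$ and $C$ such that, if $d(x,\Om)\le1$ and $r\le r_0$, then $|B_r(x)|\ge r^Q/C$ and
\[
\osc_{B_r(x)}u\le Cr\Big(\frac1{|B_{\lambda r}(x)|}\int_{B_{\lambda r}(x)}|Xu|^{2Q}\Big)^{1/(2Q)}
\]
for all $u\in W^{1,2Q}_X(B_{\lambda r}(x))$. We always use continuous representatives. H\"older's inequality gives
\begin{equation}\label{eq:morrey}
\osc_{B_r(x)}u\le Cr^{1-Q/p}\|Xu\|_{L^p(B_{\lambda r}(x))}\qquad\text{for }p\ge2Q,
\end{equation}
with $C$ independent of $p$. Extending by zero and chaining along geodesics, we find that every $\zeta\in W^{1,p}_{X,0}(\Om)$ lies in $C_0(\overline\Om)$ and satisfies
\begin{equation}\label{eq:global}
\|\zeta\|_\infty\le C\|X\zeta\|_p,\qquad|\zeta(x)-\zeta(y)|\le C\,d(x,y)^{1-Q/p}\|X\zeta\|_p\quad\text{for }x,y\in\overline\Om,
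\end{equation}
again with $C$ independent of $p\ge2Q$.

We need a version of \eqref{eq:morrey} whose constant tends to $1$. Let $A_p(r)$ be the least number such that
\begin{equation}\label{eq:Ap}
|u(x)-u(y)|\le A_p(r)\,r\,\|Xu\|_{L^p(B_{2r}(x))}
\end{equation}
whenever $x\in\overline\Om$, $d(x,y)\le r$ and $u\in W^{1,p}_X(B_{2r}(x))$.

\begin{prop}\label{prop:morrey}
There is $N=N(X,\Om)$ such that $A_p(r)\le(p/r)^{N/p}$ for all $p\ge2Q$ and $0<r\le r_0$.
\end{prop}

\begin{proof}
By homogeneity we may assume $\|Xu\|_{L^p(B_{2r}(x))}\le1$. Let $\gamma:[0,r]\to\R^n$ be a sub-unit curve from $x$ to $y$, and let $\Phi$ be the flow of its control. Put $\tau=(r/p)^2$, so that $B_{\lambda\tau}(\gamma(t))\subset B_{3r/2}(x)$. Let $E$ be the Euclidean ball with center $x$ and radius $c\tau^s$. By \eqref{eq:nsw} and the Lipschitz bound on the flow, we can fix $c=c(X,\Om)>0$ so that
\[
\Phi_{0,t}(E)\subset B_\tau(\gamma(t))\qquad\text{for }0\le t\le r.
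\]
The curves $t\mapsto\Phi_{0,t}(z)$ are sub-unit, and the Jacobians of the maps $\Phi_{0,t}$ are bounded below. Therefore
\[
\Big|\frac1{|E|}\int_E\big(u\circ\Phi_{0,r}-u\big)\Big|
\le\int_0^r\Big(\frac1{|E|}\int_E|Xu|^p\circ\Phi_{0,t}\Big)^{1/p}dt
\le r\Big(\frac C{|E|}\Big)^{1/p},
\]
first for smooth $u$, and then in general by approximation. By \eqref{eq:morrey}, the averages of $u$ and $u\circ\Phi_{0,r}$ over $E$ differ from $u(x)$ and $u(y)$, respectively, by at most $C\tau^{1/2}=Cr/p$. Hence, for some $C\ge1$,
\[
A_p(r)\le\big(C(p/r)^{2ns}\big)^{1/p}+\frac Cp\le\big(Ce^C(p/r)^{2ns}\big)^{1/p}.
\]
Since $p/r\ge2$, the factor $Ce^C$ can be absorbed in the exponent.
\end{proof}

\begin{cor}\label{cor:lip}
Let $U\subseteq\Om$ be open, let $p_k\to\infty$, and let $w_k\in W^{1,p_k}_{X}(U)$ converge pointwise to $w$. If $\limsup_k\|Xw_k\|_{L^{p_k}(U')}\le b$ for every open $U'\Subset U$, then $Lw\le b$ in $U$. In particular, $Lg\le\|Xg\|_\infty$ for $g\in\Winf(\Om)$.
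\end{cor}

\begin{proof}
For distinct $x,y$ close to a given point of $U$, apply \eqref{eq:Ap} to $w_k$ with $r=d(x,y)$, and use $\limsup_{p\to\infty}A_p(r)\le1$.
\end{proof}

\subsection{Viscosity solutions and absolute minimizers}

As in \cite{JPR}, the discontinuous coefficient in \eqref{eq:limit} is read through its semicontinuous envelopes.

\begin{deff}
Let $D\subseteq\Om$ be open and $K=\overline D\cap\Om$. A function $v\in USC(\Om)$ is a \emph{viscosity subsolution} to \eqref{eq:limit} if
\[
\min\{-\Dinf\varphi(x),\ |X\varphi(x)|-\chi_K(x)\}\le0
\]
whenever $\varphi$ is $C^2_X$ near $x\in\Om$ and $v-\varphi$ has a local maximum at $x$. A function $v\in LSC(\Om)$ is a \emph{viscosity supersolution} if
\[
\min\{-\Dinf\varphi(x),\ |X\varphi(x)|-\chi_D(x)\}\ge0
\]
whenever $\varphi$ is $C^2_X$ near $x\in\Om$ and $v-\varphi$ has a local minimum at $x$. A \emph{viscosity solution} has both properties.
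\end{deff}

For $D=\emptyset$ these are the usual notions for $-\Dinf v=0$, because $X\varphi(x)=0$ implies $\Dinf\varphi(x)=0$. Comparing $v$ and $\varphi\in C^1_X$ along the curves from $x$ with constant unit control, one sees that
\begin{equation}\label{eq:touch}
|X\varphi(x)|\le Lv(x)\qquad\text{if $v-\varphi$ has a local extremum at $x$.}
\end{equation}

Following \cite{CGPV}, we call $u\in\Winf(\Om)$ an AMLE if $\|Xu\|_{L^\infty(U)}\le\|Xv\|_{L^\infty(U)}$ for all open $U\Subset\Om$ and all $v\in\Winf(U)$ with $u-v\in C_0(\overline U)$.

\section{Viscosity and Metric Solutions}\label{sec:metric}

In this section we formulate the limiting problem in terms of the distance alone. The formulation makes sense for every relatively closed set $K\subseteq\Om$. For $x\in\Om$, $0<r<\delta(x)$ and $v\in USC(\Om)$, let
\[
S_rv(x):=\frac1r\Big(\max_{\cB_r(x)}v-v(x)\Big),\qquad
\chi(x,r):=\begin{cases}1&\text{if }\cB_r(x)\cap K\ne\emptyset,\\0&\text{otherwise.}\end{cases}
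\]

\begin{deff}\label{def:metric}
A function $v\in USC(\Om)$ is a \emph{metric subsolution} relative to $K$ if
\begin{equation}\label{eq:cone}
v(y)-v(x)\le\max\{S_rv(x),\chi(x,r)\}\,d(x,y)
\end{equation}
for all $x\in\Om$, $0<r<\delta(x)$ and $y\in\cB_r(x)$. A function $v\in LSC(\Om)$ is a \emph{metric supersolution} relative to $K$ if $-v$ is a metric subsolution relative to $\emptyset$ and $Lv\ge1$ on $K$. A \emph{metric solution} has both properties.
\end{deff}

These notions are preserved when one adds a constant, or restricts to an open set $U\subseteq\Om$ and replaces $K$ by $K\cap U$. The next lemma adapts the increasing slope estimate of \cite{CEG}.

\begin{lem}\label{lem:step}
A metric subsolution $v$ is locally Lipschitz. If $0<r<\delta(x)$ and $Lv(x)>\chi(x,r)$, there is $y\in\cB_r(x)$ such that
\[
v(y)\ge v(x)+rLv(x)\qquad\text{and}\qquad Lv(y)\ge Lv(x).
\]
\end{lem}

\begin{proof}
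First let $2r<\delta(x)$ and $M=\max_{\cB_{2r}(x)}v$. For $z\in B_{r/2}(x)$, inequality \eqref{eq:cone} centered at $z$ gives $v(x)-v(z)\le(M-v(z)+r)/2$. Thus $v$ is bounded below on $B_{r/2}(x)$. Then $S_rv$ is bounded there, and \eqref{eq:cone} shows that $v$ is Lipschitz on $B_{r/2}(x)$.

Now let $x$ and $r$ be as in the statement, and put $S=S_rv(x)$. The functions $S_rv$ and $\chi(\cdot,r)$ are upper semicontinuous at $x$. Applying \eqref{eq:cone} to pairs of points near $x$, we get $Lv(x)\le\max\{S,\chi(x,r)\}$. Hence $S\ge Lv(x)>\chi(x,r)$. Choose $y\in\cB_r(x)$ with $v(y)=v(x)+rS$, and note that $y\ne x$. If $z$ lies on a geodesic from $x$ to $y$, then by \eqref{eq:cone}
\[
v(y)-v(z)\ge S\,(r-d(x,z))\ge S\,d(z,y).
\]
Letting $z\to y$ gives $Lv(y)\ge S$.
\end{proof}

The distance from a point is not an admissible test function, and it need not be semiconcave. The following proposition provides smooth test functions for suitable approximations of it.

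\begin{prop}\label{prop:support}
Let $\psi\in C^\infty(\R^n)$ be non-negative and let $F(x)=\min_{y\in\R^n}\{d(x,y)+\psi(y)\}$. If $F(x_0)<\psi(x_0)$, there is a $C^\infty$ function $\varphi$, defined near $x_0$, such that
\[
\varphi\ge F,\qquad\varphi(x_0)=F(x_0),\qquad|X\varphi(x_0)|=1,\qquad\Dinf\varphi(x_0)=0.
\]
\end{prop}

\begin{proof}
Let $y$ realize the minimum for $x_0$. By assumption $T:=d(x_0,y)>0$. Let $\gamma:[0,T]\to\R^n$ be a sub-unit curve from $x_0$ to $y$, with control $a$ and flow $\Phi$. For $b\in L^\infty((0,T),\R^m)$, let $\gamma_b$ be the trajectory starting at $x_0$ with control $b$. Then
\[
J(b):=\int_0^T\frac{1+|b|^2}2\,dt+\psi(\gamma_b(T))\ge\int_0^T|b|\,dt+\psi(\gamma_b(T))\ge F(x_0),
\]
while $J(a)\le T+\psi(y)=F(x_0)$. So $a$ is an unconstrained minimizer of $J$, and $|a|=1$ a.e. The vanishing of the first variation reads
\begin{equation}\label{eq:normal}
a_i(t)=-\langle\xi(t),X_i(\gamma(t))\rangle\quad\text{a.e.},\qquad\text{where }\xi(t):=\nabla(\psi\circ\Phi_{t,T})(\gamma(t)).
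\end{equation}
The function $\xi$ solves the adjoint equation $\dot\xi=-\sum_ia_i\,DX_i(\gamma)^{\top}\xi$. Substituting \eqref{eq:normal}, we see that $(\gamma,\xi)$ solves a smooth autonomous system. Thus $a$ is smooth on $[0,T]$. Extend $a$ smoothly to small negative times, keeping $|a|=1$, and extend $\gamma$ and $\Phi$ accordingly.

The function
\[
G(t,x):=T-t+\psi(\Phi_{t,T}(x))
\]
is smooth near $(0,x_0)$. Since $d(x,\Phi_{t,T}(x))\le T-t$, we have $G(t,x)\ge F(x)$. Also $G(t,\gamma(t))=F(x_0)-t$ and $\nabla_xG(0,x_0)=\xi(0)$. By \eqref{eq:normal}, $\langle\xi(0),\dot\gamma(0)\rangle=-1$. It follows that $\partial_tG(0,x_0)=0$ and $\dot\gamma(0)\ne0$.

We can therefore choose a smooth function $\tau$ near $x_0$ with $\tau(\gamma(t))=t$ for small $|t|$. Set $\varphi(x)=G(\tau(x),x)$. Then $\varphi\ge F$ and $\nabla\varphi(x_0)=\xi(0)$, so that $X\varphi(x_0)=-a(0)$ has norm $1$. Finally $\varphi(\gamma(t))=F(x_0)-t$. Differentiating this identity twice at $t=0$ gives
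\[
0=\langle\dot a(0),X\varphi(x_0)\rangle+\sum_{i,j}a_i(0)a_j(0)X_jX_i\varphi(x_0)=-\langle\dot a(0),a(0)\rangle+\Dinf\varphi(x_0),
\]
and $\langle\dot a,a\rangle=0$ because $|a|=1$.
\end{proof}

\begin{thm}\label{thm:equiv}
Let $D\subseteq\Om$ be open and $K=\overline D\cap\Om$. A function is a viscosity subsolution (supersolution) to \eqref{eq:limit} if and only if it is a metric subsolution (supersolution) relative to $K$.
\end{thm}

\begin{proof}
\emph{Viscosity subsolutions are metric subsolutions.} Fix $x\in\Om$, $0<r<\delta(x)$ and $b>b_0:=\max\{S_rv(x),\chi(x,r)\}$. Let $H(t)=bt-\eta t^2$, with $\eta>0$ so small that $H'>b_0$ on $[0,r]$. Since $H(t)\le bt$ and $b>b_0$ is arbitrary, it suffices to show that
\[
M:=\max_{\cB_r(x)}\big\{v-v(x)-H(d(x,\cdot))\big\}\le0.
\]
Suppose that $M>0$, and let
\[
F_k(z)=\min_{y\in\R^n}\{d(z,y)+k|y-x|^2\}.
\]
Then $0\le F_k\le d(x,\cdot)$. For $z\in\cB_r(x)$, a minimizing $y$ satisfies $k|y-x|^2\le r$. Hence $F_k\to d(x,\cdot)$ uniformly on $\cB_r(x)$.

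Let $z_k$ maximize $v-H(F_k)$ on $\cB_r(x)$. By upper semicontinuity, a subsequence converges to a point $z$ where $M$ is attained. Since $M>0$ and $H(r)>rS_rv(x)$, we have $0<d(x,z)<r$. So, for some large $k$, we have $z_k\in B_r(x)$ and $F_k(z_k)<r<k|z_k-x|^2$. Let $\varphi$ be given by Proposition \ref{prop:support} for $F_k$ at $z_k$. Then $v-H(\varphi)$ has a local maximum at $z_k$. At this point
\[
|X(H\circ\varphi)|=H'>\chi(x,r)\ge\chi_K(z_k)
\]
and
\[
\Dinf(H\circ\varphi)=(H')^3\Dinf\varphi+(H')^2H''|X\varphi|^4=-2\eta(H')^2<0.
\]
This contradicts the subsolution property.

\smallskip
\emph{Metric subsolutions are viscosity subsolutions.} Let $v-\varphi$ have a local maximum at $x$, and assume $b:=|X\varphi(x)|>\chi_K(x)$. We must prove $\Dinf\varphi(x)\ge0$. For small $r$ we have $\chi(x,r)=\chi_K(x)$. By \eqref{eq:touch} and Lemma \ref{lem:step}, there is $y_r\in\cB_r(x)$ with
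\begin{equation}\label{eq:yr}
\varphi(y_r)-\varphi(x)\ge v(y_r)-v(x)\ge br.
\end{equation}
Join $x$ to $y_r$ by a sub-unit curve on $[0,r]$ with control $a$. Put $e=X\varphi(x)/b$, $P_{ij}=X_jX_i\varphi(x)$ and $\beta=\|a-e\|_{L^2(0,r)}$. We apply the chain rule to $\varphi$ and to $X\varphi$, and use $\langle a,e\rangle\le1-|a-e|^2/2$. This gives
\begin{align*}
\varphi(y_r)-\varphi(x)&=\int_0^r\Big\langle a(t),\,be+P\int_0^ta\Big\rangle dt+o(r^2)\\
&\le br-\frac b2\beta^2+\frac{r^2}2\langle e,Pe\rangle+Cr^{3/2}\beta+o(r^2)
\le br+\frac{r^2}{2b^2}\Dinf\varphi(x)+o(r^2).
\end{align*}
Comparing with \eqref{eq:yr} and letting $r\to0$, we get the claim.

\smallskip
\emph{Supersolutions.} Apply the two implications above to $-v$, with $D=\emptyset$. It remains to check the following, for a function $v$ such that $-v$ is a metric subsolution relative to $\emptyset$: the inequality $|Xv|\ge1$ holds in $D$ in the viscosity sense if and only if $Lv\ge1$ on $K$.

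Assume the former and let $x\in D$. For large $k$, the function $v+k|\cdot-x|^2$ has a local minimum at some $z_k\in D$, with $z_k\to x$. By \eqref{eq:touch}, $Lv(z_k)\ge1$. Upper semicontinuity gives $Lv\ge1$ on $D$, and then on $K$.

Assume the latter, and let $v-\varphi$ have a local minimum at $x\in D$, with $\varphi\in C^1_X$. For small $r$, Lemma \ref{lem:step} applied to $-v$ gives $y_r\in\cB_r(x)$ with
\[
r\le v(x)-v(y_r)\le\varphi(x)-\varphi(y_r)\le r\max_{\cB_r(x)}|X\varphi|.
\]
Thus $|X\varphi(x)|\ge1$.
\end{proof}

\begin{rem}
Only $C^\infty$ test functions were needed to pass from the viscosity notion to the metric one. So for \eqref{eq:limit}, test functions of class $C^\infty$, $C^2$ or $C^2_X$ define the same solutions.
\end{rem}

\section{Energy Estimates for the $p$-Poisson Equation}\label{sec:energy}

From now on $g$ and $\mu$ are as in Theorem \ref{thm:main}, $K$ is the support of $\mu$ unless stated otherwise, and $p\ge2Q$. Constants are independent of $p$. By \eqref{eq:global}, $\mu$ acts continuously on $W^{1,p}_{X,0}(\Om)$. The direct method and strict convexity show that \eqref{eq:main} has a unique weak solution $u_p$, which is the minimizer of
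\[
I_p(u)=\frac1p\int_\Om|Xu|^p\,dx-\int_\Om u\,d\mu\qquad\text{on }g+W^{1,p}_{X,0}(\Om).
\]

From $I_p(u_p)\le I_p(g)$ and \eqref{eq:global} we get
\[
\|Xu_p\|_p^p\le\|Xg\|_p^p+Cp\,\mu(\Om)\big(\|Xu_p\|_p+\|Xg\|_p\big).
\]
So either $\|Xu_p\|_p\le2\|Xg\|_p$ or $\|Xu_p\|_p^{p-1}\le Cp$. In both cases $\|Xu_p\|_p\le C$, and therefore
\begin{equation}\label{eq:apriori}
\|Xu_p\|_p^p\le|\Om|\,\|Xg\|_\infty^p+Cp\,\mu(\Om).
\end{equation}
By \eqref{eq:global}, the functions $u_p-g\in C_0(\overline\Om)$ are uniformly bounded, and they are H\"older continuous of exponent $1-Q/p\ge1/2$ with a uniform constant.

All further information on $u_p$ will come from the next inequality.

\begin{lem}\label{lem:energy}
Let $U\subseteq\Om$ be open and let $V$ be locally Lipschitz on $U$. Let $W$ be one of the sets $\{x\in U:u_p>V\}$ and $\{x\in U:u_p<V\}$. If $W\Subset U$, then
\[
\int_W|Xu_p|^p\,dx\le|\Om|\Big(\sup_WLV\Big)^p+p\int_W(u_p-V)\,d\mu.
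\]
\end{lem}

\begin{proof}
The function $\zeta=(V-u_p)\chi_W$ is a truncation of $V-u_p$ with compact support in $U$, so it lies in $W^{1,p}_{X,0}(\Om)$. Use $I_p(u_p)\le I_p(u_p+\zeta)$ and $|XV|\le LV$.
\end{proof}

\begin{prop}\label{prop:exist}
There is a metric solution $v\in\Winf(\Om)$ relative to $K$ with $v-g\in C_0(\overline\Om)$, $\|v\|_\infty\le C$ and $Lv\le\max\{\|Xg\|_\infty,1\}$. If $\mu=0$, then $Lv\le\|Xg\|_\infty$.
\end{prop}

\begin{proof}
By the Arzel\`a-Ascoli theorem, $u_p$ converges uniformly along a sequence $p\to\infty$ to a function $v$ with $v-g\in C_0(\overline\Om)$ and $\|v\|_\infty\le C$. We work along this sequence. The bounds on $Lv$ follow from \eqref{eq:apriori} and Corollary \ref{cor:lip}.

Fix $x\in\Om$, $0<r<\delta(x)$, $b>\max\{S_rv(x),\chi(x,r)\}$ and $\eta>0$. Let $U=B_r(x)$ and $V=v(x)+\eta+b\,d(x,\cdot)$. Since $v\le V-\eta$ on $\partial U$, we have $W_p:=\{y\in U:u_p>V\}\Subset U$ for large $p$. Either $\mu(U)=0$ or $b>1$, and in both cases Lemma \ref{lem:energy} gives
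\[
\int_{W_p}|Xu_p|^p\,dx\le Cp\,b^p.
\]
Each compact subset of $W:=\{y\in U:v>V\}$ lies in $W_p$ for large $p$. By Corollary \ref{cor:lip}, $Lv\le b$ in $W$. Suppose that $y\in W$, and follow a geodesic from $y$ to $x$. It stays in $U$, and $x\notin W$. At its first point $z$ outside $W$ we have $v(z)=V(z)$. Thus $v(y)\le V(z)+b\,d(z,y)=V(y)$, which is absurd. Hence $W=\emptyset$, and \eqref{eq:cone} follows because $b$ and $\eta$ are arbitrary.

Next take $b>S_r(-v)(x)$, $V=v(x)-\eta-b\,d(x,\cdot)$ and $W_p=\{y\in U:u_p<V\}$. Now the term involving $\mu$ in Lemma \ref{lem:energy} is non-positive. The same argument shows that $-v$ is a metric subsolution relative to $\emptyset$.

Finally, suppose that $Lv(x)<1$ for some $x\in K$. Choose $r<\delta(x)$ and $\eta>0$ such that $Lv\le1-2\eta$ on $U=B_r(x)$, and let $V=v+\eta(r/2-d(x,\cdot))$. For large $p$ we have $\{y\in U:u_p<V\}\Subset U$, and $V-u_p\ge\eta r/8$ on $B_{r/4}(x)$. Lemma \ref{lem:energy} gives
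\[
p\,\frac{\eta r}8\,\mu(B_{r/4}(x))\le|\Om|(1-\eta)^p.
\]
This fails for large $p$, because $x$ is in the support of $\mu$.
\end{proof}

\section{One-Sided Error Estimates}\label{sec:error}

In this section we bound $u_p$ from above by any metric supersolution, and from below by any metric subsolution, with the same boundary values.

\subsection{Decay of the slope across level sets}

Let $u,V$ be continuous functions on $\Om$, with $LV$ bounded. We write
\begin{equation}\label{eq:levels}
w=u-V,\qquad W_t=\{x\in\Om:w(x)>t\},\qquad\Lambda(t)=\sup_{W_t}LV,
\end{equation}
with $\Lambda(t)=0$ if $W_t$ is empty. The function $\Lambda$ is non-increasing.

\begin{lem}\label{lem:decay}
Let $0<\eps\le1/2$, $\kappa,r>0$ and $h=8\eps^2/\kappa$. Fix $t$ with $\Lambda:=\Lambda(t)>0$. Assume that for each $x\in W_{t+h}$ with $LV(x)\ge(1-\eps)\Lambda$ there is $y\in W_t$ such that
\begin{gather}
u(x)-u(y)\le(1+\eps)\Lambda r,\label{eq:H1}\\
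V(x)-V(y)\ge rLV(x),\qquad LV(y)\ge LV(x)+\kappa r\,LV(x)^2.\label{eq:H2}
\end{gather}
Then $\Lambda(t+2h)\le(1-\eps)\Lambda(t)$.
\end{lem}

\begin{proof}
Otherwise there is $x_0\in W_{t+2h}$ with $LV(x_0)\ge(1-\eps)\Lambda$. As long as $x_j\in W_{t+h}$, let $x_{j+1}\in W_t$ be the point which the assumption associates to $x_j$. This is legitimate because $LV(x_j)$ increases with $j$. At each step,
\[
w(x_{j+1})\ge w(x_j)-2\eps\Lambda r,\qquad LV(x_{j+1})\ge LV(x_j)+\frac{\kappa r\Lambda^2}4.
\]
Let $J=\lfloor h/(2\eps\Lambda r)\rfloor$. By the first inequality, $x_0,\dots,x_J\in W_{t+h}$. So $x_{J+1}$ is defined and belongs to $W_t$. By the second inequality,
\[
\Lambda\ge LV(x_{J+1})\ge(1-\eps)\Lambda+(J+1)\frac{\kappa r\Lambda^2}4>(1-\eps)\Lambda+\frac{\kappa h\Lambda}{8\eps}=\Lambda,
\]
a contradiction.
\end{proof}

\subsection{Comparing $u_p$ with metric solutions}

We keep the parameters free for later use in the appendix.

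\begin{prop}\label{prop:error}
Let $v\in\Winf(\Om)$ with $v-g\in C_0(\overline\Om)$. There are constants $C_*$ and $C$, depending only on $X$, $\Om$, $\mu(\Om)$ and the $\Winf$ norms of $g$ and $v$, with the following property. Let $p\ge2Q$ and $\kappa,\eps,r\in(0,1/C_*]$ satisfy
\begin{equation}\label{eq:param}
C_*\sqrt r\le\frac{\eps^2}\kappa,\qquad(C_*p)^{1/p}A_p(r)\le1+\eps,
\end{equation}
and put $\mathcal E=\kappa+\frac\eps\kappa\log\frac1\kappa$.
\begin{itemize}
\item[$(i)$] If $v$ is a metric supersolution relative to $K$, then $u_p-v\le C\mathcal E$ in $\Om$.
\item[$(ii)$] If $v$ is a metric subsolution relative to $K$, then $v-u_p\le C(\mathcal E+\sigma_p+1/p)$ in $\Om$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M=\|v\|_\infty$ and $h=8\eps^2/\kappa$. We take $C_*$ so large that $e^{4\kappa M}\le2$, $\kappa,\eps\le1/4$ and $r\le r_0$. It will be enlarged twice more.

\smallskip
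\emph{Step 1. The perturbation.} In case $(i)$, set
\[
u=u_p,\qquad\tilde v=v,\qquad\theta=e^{2\kappa M}.
\]
In case $(ii)$, fix $\rho\in[1/p,1]$ and set
\begin{equation}\label{eq:theta}
u=-u_p,\quad\tilde v=-v,\quad\theta_0=\min\Big\{1,\Big(\frac{\omega(\rho)}{|\Om|}\Big)^{1/p}\Big\},\quad\theta=(1-2\eps)\theta_0e^{-2\kappa M}.
\end{equation}
Define the concave function $\Psi$ by $\Psi(0)=0$ and $\Psi'(\tau)=\theta e^{-2\kappa\tau}$. On $[-M,M]$ we have
\begin{equation}\label{eq:Psi}
1\le\Psi'\le2\quad\text{in case }(i),\qquad0<\Psi'\le(1-2\eps)\theta_0\quad\text{in case }(ii).
\end{equation}
Let $c=\max_{|\tau|\le M}|\Psi(\tau)-\tau|$. Then $c\le C\kappa$ in case $(i)$, and $c\le C(\kappa+\eps+1-\theta_0)$ in case $(ii)$. Put $V=\Psi(\tilde v)+c$, so that
\[
\tilde v\le V\le\tilde v+2c,\qquad LV=\Psi'(\tilde v)Lv\le2Lv.
\]
We use the notation \eqref{eq:levels}. Both $|w|$ and $\Lambda$ are bounded independently of the parameters. Since $w\le u-\tilde v\in C_0(\overline\Om)$, we have $W_t\Subset\Om$ for all $t>0$.

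\smallskip
\emph{Step 2. Separation of level sets.} By Section \ref{sec:energy} and the bounds on $Lg$ and $LV$, there is $C_1$ such that $|w(x)-w(y)|\le C_1d(x,y)^{1-Q/p}$ whenever $d(x,y)\le1$ and $d(x,y)<\delta(x)$. Consequently, for $t>0$ and $0<R\le1$,
\begin{equation}\label{eq:sep}
w(x)>t+C_1R^{1-Q/p}\quad\Longrightarrow\quad\cB_R(x)\subset W_t.
\end{equation}
Indeed, this is clear if $R<\delta(x)$. If $R\ge\delta(x)$, we would get $B_{\delta(x)}(x)\subset W_t$, contrary to $W_t\Subset\Om$.

Take $C_*\ge C_1$. Then \eqref{eq:param} and \eqref{eq:sep} give
\begin{equation}\label{eq:sep2}
\cB_{2r}(x)\subset W_t\qquad\text{for all }t>0\text{ and }x\in W_{t+h}.
\end{equation}

\smallskip
\emph{Step 3. The energy on level sets.} We claim that, if $C_*$ is large,
\begin{equation}\label{eq:enlevel}
\int_{W_t}|Xu|^p\,dx\le C_*p\,\Lambda(t)^p\qquad\text{for all }t>0.
\end{equation}
In case $(i)$, apply Lemma \ref{lem:energy} with $V+t$. The term involving $\mu$ vanishes if $W_t\cap K=\emptyset$. Otherwise this term is at most $Cp$, and $\Lambda(t)\ge1$ because $LV\ge Lv\ge1$ on $K$. In case $(ii)$ we have $W_t=\{u_p<-V-t\}$, and the lemma gives the stronger bound
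\begin{equation}\label{eq:enlevel2}
\int_{W_t}|Xu|^p\,dx+p\int_{W_t}(w-t)\,d\mu\le|\Om|\Lambda(t)^p.
\end{equation}
This proves the claim. Combining \eqref{eq:Ap}, \eqref{eq:param}, \eqref{eq:sep2} and \eqref{eq:enlevel}, we see that \eqref{eq:H1} holds for all $t>0$, $x\in W_{t+h}$ and $y\in\cB_r(x)$.

\smallskip
\emph{Step 4. Decay of $\Lambda$.} Let $C_2=1+C_1e^Q$ and $t_*=\sup_Kw$. Call a level $t$ \emph{exceptional} if we are in case $(ii)$, $K\ne\emptyset$ and $t_*-C_2\rho\le t<t_*$. We show that
\begin{equation}\label{eq:decay}
\Lambda(t+2h)\le(1-\eps)\Lambda(t)\qquad\text{for every non-exceptional }t>0.
\end{equation}
We may assume $\Lambda(t)>0$. Let $x\in W_{t+h}$ satisfy $LV(x)\ge(1-\eps)\Lambda(t)$. Then $Lv(x)>0$, and $r<\delta(x)$ by \eqref{eq:sep2}. We check that Lemma \ref{lem:step} applies to $-\tilde v$ at $x$ with radius $r$.

In case $(i)$ this is immediate, since $-\tilde v$ is a metric subsolution relative to $\emptyset$. In case $(ii)$ we need $Lv(x)>\chi(x,r)$. If $K=\emptyset$ or $t\ge t_*$, then $W_t\cap K=\emptyset$, and $\chi(x,r)=0$ by \eqref{eq:sep2}. If $t<t_*-C_2\rho$, choose $z\in K$ with $w(z)>t+C_2\rho$. Since $\rho^{-Q/p}\le p^{Q/p}\le e^Q$, \eqref{eq:sep} gives $B_\rho(z)\subset W_{t+\rho}$. By \eqref{eq:enlevel2},
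\begin{equation}\label{eq:mass}
|\Om|\Lambda(t)^p\ge p\rho\,\mu(B_\rho(z))\ge\omega(\rho).
\end{equation}
Thus $\Lambda(t)\ge\theta_0$, and \eqref{eq:Psi} yields $Lv(x)\ge(1-\eps)/(1-2\eps)>1\ge\chi(x,r)$.

In all cases we obtain $y\in\cB_r(x)\subset W_t$ with $\tilde v(y)\le\tilde v(x)-rLv(x)$ and $Lv(y)\ge Lv(x)$. By concavity,
\[
V(x)-V(y)\ge\Psi'(\tilde v(x))\big(\tilde v(x)-\tilde v(y)\big)\ge rLV(x).
\]
Moreover, since $2Lv\ge LV$,
\[
LV(y)=\Psi'(\tilde v(y))Lv(y)\ge e^{2\kappa rLv(x)}LV(x)\ge LV(x)+\kappa r\,LV(x)^2.
\]
So \eqref{eq:H2} holds, and Lemma \ref{lem:decay} gives \eqref{eq:decay}.

\smallskip
\emph{Step 5. Iteration.} Let $\ell=0$ in case $(i)$ and $\ell=C_2\rho$ in case $(ii)$. At most $1+\ell/(2h)$ of the levels $2h,4h,6h,\dots$ are exceptional. Put
\[
k=\Big\lceil\frac1\eps\log\frac1\kappa\Big\rceil,\qquad T=2h(k+2)+\ell\le C\,\frac\eps\kappa\log\frac1\kappa+\ell.
\]
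Since $\Lambda$ is non-increasing, \eqref{eq:decay} gives $\Lambda(T)\le C(1-\eps)^k\le C\kappa$. The function $(w-T)^+$ lies in $W^{1,p}_{X,0}(\Om)$. By \eqref{eq:global} and \eqref{eq:enlevel},
\[
\|(w-T)^+\|_\infty\le C\big(\|Xu\|_{L^p(W_T)}+\|XV\|_{L^p(W_T)}\big)\le C\Lambda(T)\le C\kappa.
\]
Hence $u-\tilde v\le w+2c\le T+C\kappa+2c$. This proves $(i)$.

In case $(ii)$ we have $\eps\le\mathcal E$ and $1-\theta_0\le\frac1p\log^+(|\Om|/\omega(\rho))$. Therefore
\[
v-u_p\le C\Big(\mathcal E+\frac1p+\rho+\frac1p\log^+\frac1{\omega(\rho)}\Big).
\]
Since $\omega$ is non-decreasing, restricting the infimum in \eqref{eq:sigma} to $\rho\ge1/p$ increases it by at most $1/p$. Minimizing over $\rho\in[1/p,1]$ proves $(ii)$.
\end{proof}

\begin{cor}\label{cor:error}
Let $v\in\Winf(\Om)$ with $v-g\in C_0(\overline\Om)$, and let $p\ge2Q$. If $v$ is a metric supersolution relative to $K$, then $u_p-v\le Cp^{-1/2}\log p$. If $v$ is a metric subsolution relative to $K$, then $v-u_p\le C(p^{-1/2}\log p+\sigma_p)$. The constant has the same dependence as in Proposition \ref{prop:error}.
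\end{cor}

\begin{proof}
Since $u_p-v$ is uniformly bounded, we may assume that $p$ is large. With $N$ as in Proposition \ref{prop:morrey}, choose
\[
\kappa=\frac{\log p}{\sqrt p},\qquad\eps=(5N+3)\frac{\log p}p,\qquad r=p^{-4}.
\]
For large $p$ we have $\eps^2/\kappa\ge p^{-3/2}\ge C_*\sqrt r$ and
\[
(C_*p)^{1/p}A_p(r)\le p^{(5N+2)/p}\le1+\eps.
\]
Thus \eqref{eq:param} holds, and $\mathcal E\le Cp^{-1/2}\log p$.
\end{proof}

\section{The Limiting Problem}\label{sec:limit}

\subsection{Comparison and convergence}

Subsolutions and supersolutions can now be compared by placing $u_p$ between them.

\begin{prop}\label{prop:comp}
Let $K$ be any relatively closed subset of $\Om$. Let $v_1$ be a metric subsolution and $v_2$ a metric supersolution relative to $K$. If $\limsup_{x\to z}(v_1-v_2)(x)\le0$ for every $z\in\partial\Om$, then $v_1\le v_2$ in $\Om$.
\end{prop}

\begin{proof}
Both functions are locally Lipschitz by Lemma \ref{lem:step}. Suppose that the open set $U=\{v_1-v_2>\eta\}$ is non-empty for some $\eta>0$. Then $U\Subset\Om$, the functions $v_1-\eta$ and $v_2$ belong to $\Winf(U)$, and their difference lies in $C_0(\overline U)$. Take a finite measure on $U$ whose support is $K\cap U$, for instance a weighted sum of Dirac masses at a countable dense subset. Let $u_p$ solve \eqref{eq:main} in $U$, with this measure and with boundary datum $v_2$. Corollary \ref{cor:error} gives
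\[
v_1-\eta\le u_p+o(1)\le v_2+o(1)\qquad\text{in $U$, as }p\to\infty.
\]
This contradicts the definition of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Combine Theorem \ref{thm:equiv} and Proposition \ref{prop:comp}.
\end{proof}

\begin{proof}[Proof of (1) and (2) in Theorem \ref{thm:main}]
By Propositions \ref{prop:exist} and \ref{prop:comp}, there is exactly one metric solution $u_\infty$ relative to $K$ with $u_\infty-g\in C_0(\overline\Om)$. It is determined by $g$ and $K$, and its $\Winf$ norm is controlled by the data. Corollary \ref{cor:error} gives \eqref{eq:rate}, and hence uniform convergence. For $p\ge q$ the functions $u_p$ are bounded in $W^{1,q}_X(\Om)$, so they also converge weakly. Statement (2) follows from Theorem \ref{thm:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Existence, uniqueness and \eqref{eq:ratehom} are the case $\mu=0$, $D=\emptyset$ of what we have just proved. Proposition \ref{prop:exist} gives $\|Xu_\infty\|_\infty\le\|Xg\|_\infty$. Let $U\Subset\Om$ be open and let $v\in\Winf(U)$ satisfy $u_\infty-v\in C_0(\overline U)$. Then $u_\infty$ is the unique solution in $U$ with boundary datum $v$. The same bound, applied in $U$, gives $\|Xu_\infty\|_{L^\infty(U)}\le\|Xv\|_{L^\infty(U)}$. So $u_\infty$ is an AMLE.
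\end{proof}

\subsection{Zero boundary values}

\begin{proof}[Proof of (3) in Theorem \ref{thm:main}]
Let $g=0$. Proposition \ref{prop:exist} gives $Lu_\infty\le1$, and so $u_\infty\le\delta$. Since $0$ is a metric subsolution, $u_\infty\ge0$. If $x\in K$ and $r<\delta(x)$, Lemma \ref{lem:step} applied to $-u_\infty$ gives a point $y$ with $u_\infty(x)\ge u_\infty(y)+r\ge r$. Hence $u_\infty=\delta$ on $K$.

In $\Om\setminus K$, the function $u_\infty$ is a metric solution relative to $\emptyset$. It equals $\delta$ on $\partial(\Om\setminus K)\subseteq K\cup\partial\Om$. By Theorems \ref{thm:equiv} and \ref{thm:comp}, it is the only viscosity solution to $-\Dinf u=0$ there with these boundary values.

It suffices to prove \eqref{eq:rateK} for large $p$. Extend $u_p$ by zero. Divide a geodesic from $x\in\Om$ to a nearest boundary point into $\lceil p\,\delta(x)\rceil$ arcs of length at most $1/p$. By \eqref{eq:Ap}, \eqref{eq:apriori} and Proposition \ref{prop:morrey},
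\[
u_p(x)\le\Big(\delta(x)+\frac1p\Big)p^{2N/p}(Cp)^{1/p}\le\delta(x)+C\,\frac{\log p}p.
\]

For the lower bound, fix $\rho\in[1/p,1]$ and $0<\theta<\theta_0$, with $\theta_0$ as in \eqref{eq:theta}. Use the notation \eqref{eq:levels} with $u=-u_p$ and $V=-\theta\delta$. Then $w=\theta\delta-u_p\in C_0(\overline\Om)$ and $\Lambda\le\theta$. The proofs of \eqref{eq:sep} and \eqref{eq:enlevel2} apply unchanged. If $w(z)>t+C_2\rho$ for some $z\in K$ and $t>0$, then \eqref{eq:mass} gives $|\Om|\theta^p\ge\omega(\rho)$, contrary to $\theta<\theta_0$. Hence $w\le C_2\rho$ on $K$. Letting $\theta\uparrow\theta_0$, we get
\[
\delta-u_p\le C_2\rho+C(1-\theta_0)\qquad\text{on }K.
\]
Minimizing over $\rho$ as before, we conclude that $\delta-u_p\le C(\sigma_p+1/p)$ on $K$.
\end{proof}

\begin{rem}
For $g=0$, the bound $Lu_\infty\le1$ and \eqref{eq:touch} show that $|Xu_\infty|\le1$ in the viscosity sense. Together with \eqref{eq:limit}, this recovers the system \eqref{eq:system}.
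\end{rem}

\subsection{Two examples}\label{sec:ex}

Both examples are Euclidean and have $g=0$.

\begin{exa}[The logarithm in \eqref{eq:rateK} is needed]
Let $\Om=\{x\in\R^2:|x|<3\}\setminus\{e_1\}$, and let $\mu$ be the unit mass at the origin. Then $\sigma_p=0$ and $\delta(0)=1$. Consider
\[
\zeta(x)=\tfrac12\big((1-|x|)^++\delta(x)\big)\in W^{1,p}_0(\Om).
\]
Outside the unit disc, $|\nabla\zeta|\le1/2$. Inside it, $\delta(x)=|x-e_1|$ and $|\nabla\zeta|^2=1-\sin^2(\beta/2)$, where $\beta$ is the angle between $-x$ and $x-e_1$. Since
\[
2\sin(\beta/2)\ge\sin\beta=\frac{|x_2|}{|x|\,|x-e_1|}\ge\frac{|x_2|}2,
\]
we have $|\nabla\zeta|^2\le1-x_2^2/16$ there. Hence $\|\nabla\zeta\|_p^p\le Cp^{-1/2}$. Testing \eqref{eq:main} with $u_p$ and with $\zeta$ gives $\|\nabla u_p\|_p^p=u_p(0)$ and $1=\zeta(0)\le\|\nabla u_p\|_p^{p-1}\|\nabla\zeta\|_p$. Thus $u_p(0)^{p-1}\ge\sqrt p/C$, and
\[
u_p(0)-\delta(0)\ge\frac{\log p}{3p}\qquad\text{for large }p.
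\]
\end{exa}

\begin{exa}[No rate is valid for all smooth sources]
Let $\Om=(-1,1)$, and let $(\eta_p)_{p\in\mathbb N}\subset(0,1/4)$ be any sequence decreasing to $0$. Choose $f\in C_c^\infty(\Om)$, $f\ge0$, with $\{f>0\}=(1/2,3/4)$, which vanishes so fast at $1/2$ that $\int_{-1}^{1/2+\eta_p}f\le4^{-p}$ for all $p$. By Theorem \ref{thm:main},
\[
u_\infty(x)=\min\{(1+x)/3,\ 1-x\}.
\]
We have $|u_p'|^{p-2}u_p'(x)=c_p-\int_{-1}^xf$ for a constant $c_p$. On $(-1,1/2)$ the function $u_p$ is affine and its slope tends to $1/3$, so $c_p>4^{-p}$ for large $p$. Then $u_p$ increases on $[1/2,1/2+\eta_p]$, while $u_\infty$ decreases by $\eta_p$. Therefore $\|u_p-u_\infty\|_\infty\ge\eta_p/2$ for all large integers $p$.
\end{exa}

\section{Appendix}

Here we answer the question from \cite{CGPV} recalled in the introduction. Let $(Z,d,\nu)$ be a complete geodesic metric space with a doubling measure, supporting a $(1,q)$-Poincar\'e inequality for some $q<\infty$. We assume the \emph{weak Fubini property} of \cite{JS}, which we use in the following form:
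\begin{itemize}
\item[(WF)] for all distinct $x,y\in Z$ and all $\tau>0$, the curves of length at most $d(x,y)+\tau$ which join $B_\tau(x)$ to $B_\tau(y)$ form a family of positive $q$-modulus.
\end{itemize}
Let $\Om\subset Z$ be bounded and open, with $\nu(Z\setminus\Om)>0$. We replace Lebesgue measure by $\nu$, the spaces $W^{1,p}_X$ and $W^{1,p}_{X,0}$ by the Newtonian spaces $N^{1,p}$ and $N^{1,p}_0$, and $|Xu|$ by the minimal $p$-weak upper gradient $G_u$. The role of $\Winf(\Om)$ is played by the bounded functions $v$ with $Lv$ bounded.

We refer to \cite{BB} for the following facts. Closed balls of $Z$ are compact. Newtonian spaces are stable under truncation. Almost everywhere, $G_{u+v}\le G_u+G_v$, $G_u=G_v$ on $\{u=v\}$, and $G_v\le Lv$ if $v$ is locally Lipschitz. Inequalities \eqref{eq:morrey} and \eqref{eq:global} hold for some $Q\ge q$. Finally, the $p$-energy is lower semicontinuous under $L^p$ convergence, so that $I_p$ has a minimizer on $g+N^{1,p}_0(\Om)$.

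\begin{thm}\label{thm:PI}
In this setting, let $g$ be Lipschitz, let $\mu\ge0$ be a finite Borel measure on $\Om$ with support $K$, and let $u_p$ minimize $I_p$ on $g+N^{1,p}_0(\Om)$. As $p\to\infty$, $u_p$ converges uniformly to the unique metric solution $u_\infty$ relative to $K$ with $u_\infty-g\in C_0(\overline\Om)$. This function satisfies comparison with cones in $\Om\setminus K$. If $g=0$, then $u_\infty=\delta$ on $K$, and
\begin{equation}\label{eq:monge}
\limsup_{y\to x}\frac{u_\infty(x)-u_\infty(y)}{d(x,y)}=1\qquad\text{for all }x\in K.
\end{equation}
\end{thm}

Comparison with cones characterizes AMLEs in length spaces \cite{CDP}, and \eqref{eq:monge} is the eikonal equation in the Monge sense of \cite{LSZ}. So these conclusions are the metric form of \eqref{eq:system}.

\begin{proof}
We first prove a substitute for Proposition \ref{prop:morrey}, namely
\begin{equation}\label{eq:ApPI}
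\limsup_{p\to\infty}A_p(r)\le1\qquad\text{for every }0<r\le r_0.
\end{equation}
Fix $0<\tau<r/(5\lambda)$. Choose a finite set $P$ such that the balls $B_\tau(z)$, $z\in P$, cover the closed $r$-neighborhood of $\overline\Om$. Let $\alpha>0$ be a lower bound for the moduli of the families in (WF), over all pairs of distinct points of $P$.

Let $x\in\overline\Om$, $d(x,y)\le r$ and $\|G_u\|_{L^p(B_{2r}(x))}\le1$. Take $x',y'\in P$ with $x\in B_\tau(x')$ and $y\in B_\tau(y')$. If $x'=y'$, then $|u(x)-u(y)|\le C\sqrt\tau$ by \eqref{eq:morrey}. Otherwise, the curves which (WF) associates to $x'$ and $y'$ have length at most $r+3\tau$ and lie in $B_{2r}(x)$. Those on which the upper gradient inequality fails have zero $p$-modulus, and hence zero $q$-modulus. Moreover,
\[
\int_{B_{2r}(x)}\big((G_u-1-\tau)^+\big)^q\,d\nu\le(1+\tau)^{q-p}<\alpha\tau^q
\]
once $p$ exceeds a threshold independent of $x$, $y$ and $u$. By the definition of modulus, some curve $\gamma$ of the family satisfies both the upper gradient inequality and $\int_\gamma(G_u-1-\tau)^+\,ds\le\tau$. Using \eqref{eq:morrey} near its two endpoints, we obtain
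\[
|u(x)-u(y)|\le(1+\tau)(r+3\tau)+\tau+C\sqrt\tau.
\]
Letting $p\to\infty$ and then $\tau\to0$ proves \eqref{eq:ApPI}.

The proofs of Corollary \ref{cor:lip}, Lemma \ref{lem:step}, the results of Section \ref{sec:energy}, Lemma \ref{lem:decay} and Proposition \ref{prop:error} use only geodesics, the minimality of $u_p$, the facts listed above and \eqref{eq:ApPI}. They therefore remain valid. In Proposition \ref{prop:error}, fix a small $\kappa$, put $\eps=\kappa^3$, and fix $r$ with $C_*\sqrt r\le\kappa^5$. By \eqref{eq:ApPI}, condition \eqref{eq:param} holds for all large $p$. Letting $p\to\infty$ and then $\kappa\to0$, we obtain Corollary \ref{cor:error} with both right-hand sides replaced by $o(1)$. This suffices for Proposition \ref{prop:comp}, for the uniqueness of $u_\infty$ and the uniform convergence, and for the identity $u_\infty=\delta$ on $K$ when $g=0$.

A cone $a+b\,d(z,\cdot)$ with $b\ge0$ is a metric supersolution relative to $\emptyset$ in each open set $U\Subset\Om\setminus K$ which does not contain $z$, and its negative is a metric subsolution there. So comparison with cones follows from Proposition \ref{prop:comp}. Finally, let $g=0$ and $x\in K$. The upper limit in \eqref{eq:monge} is at most $Lu_\infty(x)\le1$. Since $u_\infty\le\delta$, with equality at $x$, the quotient is at least $1$ along a geodesic from $x$ to a nearest boundary point.
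\end{proof}

\end{document}
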